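\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{claim}{Claim}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Xr}{X^{\circ}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Sobolev and Osgood versions of the Theorem of Nobile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the Theorem of Nobile, a complex analytic set whose Nash mapping is an isomorphism is smooth. Sampaio showed that a log-Lipschitz inverse suffices, also for definable sets whose cones $C_3$ and $C_4$ coincide. We assume only that the Gauss mapping satisfies $\|\nu(x)-\nu(y)\|\le (g(x)+g(y))\,\omega(|x-y|)$ at regular points, with $g\in L^p$. Consider all $d$-dimensional sets, $d\ge2$, whose singular set is $\Ha^{d-1}$-null. We prove that the inequality forces these sets to be topological manifolds if and only if
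$$\int_0^1\frac{dt}{\omega(t)}=\infty\qquad\text{and}\qquad \omega(t)=O(t^{d/p}).$$
Neither o-minimality nor injectivity of the Nash mapping is assumed. For definable sets without boundary we obtain $C^1$ smoothness. In particular, a complex analytic set of pure dimension $m$ is smooth if and only if its Gauss mapping lies in the Haj\l asz--Sobolev space $\M^{1,2m}$, and the exponent $2m$ is optimal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X\subset\R^n$ be locally closed, and let $\Xr$ be the set of points near which $X$ is a $d$-dimensional $C^1$ submanifold. We call $X$ {\bf pure $d$-dimensional} if $\Xr$ is dense in $X$, and we put $\Sigma=X\setminus\Xr$. The {\bf Gauss mapping} $\nu$ sends $x\in\Xr$ to $T_xX$. Closing its graph in $X\times Gr(d,n)$ gives the {\bf Nash transformation} $\mathcal N(X)$, whose projection $\eta\colon\mathcal N(X)\to X$ is the {\bf Nash mapping}. The first result that reads smoothness off $\eta$ is due to Nobile \cite{Nobile}.

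\begin{theorem}[Theorem of Nobile]
A pure dimensional complex analytic set is smooth exactly when its Nash mapping is an analytic isomorphism.
\end{theorem}

Sampaio \cite{Sampaio} obtained real and metric versions. His main theorem concerns sets that are locally definable in an o-minimal structure. Such a set is a $C^{k+1,1}$ submanifold if and only if its cones $C_3$ and $C_4$ coincide and $\eta$ is a homeomorphism with $C^{k,1}$ inverse. He extended this to log-Lipschitz regularity, and showed that it fails for the moduli $t|\log t|^\gamma$, $\gamma>1$. Rocha and Sampaio \cite{RS} later showed that continuity of the tangent planes gives $C^1$ smoothness if the set is also Lipschitz normally embedded; see \cite{GH,KLN} for earlier criteria in terms of tangent cones.

Three questions remain. {\it Is o-minimality needed? Must one assume that $\eta$ is injective? How much regularity of the Gauss mapping is really required?} We study them through the inequality
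\begin{equation}\label{eq:H}
\|\nu(x)-\nu(y)\|\le \big(g(x)+g(y)\big)\,\omega(|x-y|),\qquad x\neq y\in\Xr .
\end{equation}
Here $\omega$ is a concave modulus of continuity. We write $\nu\in\M^{\omega,p}$ if, near every point of $X$, \eqref{eq:H} holds with some $g\in L^p(\Xr,\Ha^d)$. For $\omega(t)=t$ this is the local Sobolev space $\M^{1,p}$ of Haj\l asz \cite{Hajlasz}. The condition $\nu\in\M^{1,\infty}$ says that $\eta$ is a locally bi-Lipschitz homeomorphism. For analytic sets we lower the exponent from $\infty$ to its optimal value.

\begin{customthm}{\ref{thm:complex}}
A complex analytic set of pure complex dimension $m$ is smooth if and only if $\nu\in\M^{1,2m}$.
\end{customthm}

\begin{customthm}{\ref{thm:real}}
Let $X$ be a pure $d$-dimensional real analytic set, and let $p\ge d$, $p>1$. Then $X$ is a $C^1$ submanifold of class $W^{2,p}$ if and only if $\nu\in\M^{1,p}$.
\end{customthm}

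Quadric cones show that both theorems fail for every smaller exponent (Example \ref{ex:cone}). Both follow from a result that uses no tameness. We call $(p,\omega)$ {\bf $d$-admissible} if
$$
\int_0^1\frac{dt}{\omega(t)}=\infty\qquad\text{and}\qquad\omega(t)=O(t^{d/p})\ \text{ as }t\to0 .
$$
The first requirement is Osgood's condition. The second is void for $p=\infty$, means $\omega(t)=O(t)$ for $p=d$, and cannot hold for $p<d$. Our main result is that these two conditions give the exact range.

\begin{customthm}{\ref{thm:main}}
Let $2\le d<n$ and $1\le p\le\infty$. The pair $(p,\omega)$ is $d$-admissible if and only if every pure $d$-dimensional set $X\subset\R^n$ with $\Ha^{d-1}(\Sigma)=0$ and $\nu\in\M^{\omega,p}$ is a topological manifold.
\end{customthm}

The full statement also gives Reifenberg flatness, and $C^1$ smoothness under a Dini condition. At $p=d$ the set need not be $C^1$ (Example \ref{ex:toro}), but a definable set is. In the definable case the hypothesis on $\Sigma$ reduces to an obviously necessary one. We say that $X$ {\bf has no boundary} if no germ of $X$ is the germ of a $C^1$ submanifold with boundary at a boundary point. This is weaker than the coincidence of $C_3$ and $C_4$.

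\begin{customthm}{\ref{thm:definable}}
Let $X$ be pure $d$-dimensional, locally definable and without boundary. If $\nu\in\M^{\omega,p}$ for a $d$-admissible pair $(p,\omega)$, then $X$ is a $C^1$ submanifold.
\end{customthm}

If instead we keep Sampaio's hypotheses on the cones and on $\eta$, then definability can simply be deleted from his theorem, and the moduli that work for $k=0$ are exactly the Osgood ones (Theorem \ref{thm:cones}).

The idea of bounding the distance between two sheets by a differential inequality is Sampaio's. Combining such an inequality with a pointwise Sobolev estimate is familiar from the work of Crippa and De Lellis on flows \cite{CDL}. The closest results in geometric measure theory concern self-avoidance. Kolasi\'nski, Strzelecki and von der Mosel \cite{KSM} characterise $W^{2,p}$ submanifolds, $p>d$, by global curvatures, and K\"afer and von der Mosel \cite{KM} treat a scale invariant energy. Like them, we pass through Reifenberg flatness. Their integrands, however, are large on two nearby parallel sheets, while \eqref{eq:H} does not see such sheets. Nor do bounds on the second fundamental form, as in \cite{Hutchinson,Aiex}, exclude singularities: the complex curve $y^2=x^5$ has bounded curvature near $0$.

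Our proof carries two nearby sheets from a tiny scale up to a fixed one. The reference plane is allowed to turn at each step (Lemma \ref{lem:transport}), and this is what lets us reach the critical exponent. The sheets remain close to each other over a set of definite measure, which is impossible because $\Sigma$ is null.

\section{Preliminaries}

Throughout, $1\le d<n$; the case $d=n$ is covered by the inclusion $\R^n\subset\R^{n+1}$. A {\bf plane} is a $d$-dimensional linear subspace $L$. We identify it with its orthogonal projection, write $L^\perp=\mathrm{id}-L$, and measure distances between planes in the operator norm. This distance is equivalent to the one in \cite{Sampaio}. We write $P_x=\nu(x)$, and $\mu$ is the restriction of $\Ha^d$ to $\Xr$. Balls $B(a,r)$ are open, $D_r(L)=L\cap B(0,r)$, and $V(r)$ is the volume of $D_r(L)$. The Lebesgue measure of $A\subset L$ is $|A|$.

\subsection{Moduli and Sobolev mappings}

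A {\bf modulus} is a continuous, increasing, concave function $\omega\colon[0,\infty)\to[0,\infty)$ vanishing only at $0$. Then $t/\omega(t)$ is nondecreasing, $\omega$ is subadditive, and $\omega(\lambda t)\le\lambda\omega(t)$ for $\lambda\ge1$. We put
$$\Phi(t)=\int_t^1\frac{ds}{\omega(s)},$$
and call $\omega$ {\bf Osgood} if $\Phi(t)\to\infty$ as $t\to0$. In that case, a positive $C^1$ function $u$ with $|u'|\le h\,\omega(u)$ and $h$ integrable cannot tend to $0$, because $\Phi\circ u$ has integrable derivative. We call this {\bf Osgood's lemma}.

A mapping is $C^{k,\omega}$ if its derivatives of order $k$ locally have modulus $C\omega$. On a subset of $\R^n$, this means that it has local extensions of that class.

\begin{definition}
We write $\nu\in\M^{\omega,p}$ if every point of $X$, singular or not, has a neighbourhood $U$ such that \eqref{eq:H} holds on $\Xr\cap U$ for a Borel function $g\colon\Xr\cap U\to[0,\infty]$ in $L^p(\mu)$.
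\end{definition}

Since $g$ may be infinite, it is enough that \eqref{eq:H} hold off a $\mu$-null set. For $p=\infty$ we take $g$ constant, as we may by the continuity of $\nu$. The condition then says that $\eta$ is a homeomorphism with $C^{0,\omega}$ inverse.

Haj\l asz \cite{Hajlasz} proved that $\M^{1,p}=W^{1,p}$ on Euclidean balls for $1<p\le\infty$. Hence, for $p>1$, a $C^1$ submanifold has $\nu\in\M^{1,p}$ if and only if it is {\bf of class $W^{2,p}$}, that is, locally the graph of a $C^1$ mapping in $W^{2,p}$.

\subsection{Tangent cones and flatness}

The cone $C_3(X,x)$ consists of the limits of $(x_j-x)/t_j$ with $x_j\in X$ and $t_j\to0^+$. The cone $C_4(X,x)$ is the union of the planes in the fibre $\eta^{-1}(x)$.

We call $X$ {\bf Reifenberg flat with vanishing constant} if for every $q\in X$ and $\varepsilon>0$ there is $\rho>0$ with the following property. For all $a\in X\cap B(q,\rho)$ and $R\le\rho$, some plane $L$ satisfies
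$$
|L^\perp(y-a)|\le\varepsilon R\quad(y\in X\cap B(a,R)),\qquad
\dist(a+w,X)\le\varepsilon R\quad(w\in D_R(L)).
$$
By Reifenberg's theorem (\cite{Reifenberg}, \cite[Theorem 1.1]{DT}), a locally closed set with this property is a $d$-dimensional topological manifold, with bi-H\"older charts of any exponent less than $1$.

\subsection{O-minimal structures}

We call $X$ {\bf locally definable} if each of its points has a neighbourhood in $X$ that is definable in a fixed o-minimal structure on the real field. Analytic sets are locally definable in $\R_{an}$. We use curve selection, the monotonicity theorem and the inequality $\dim(\overline A\setminus A)<\dim A$, for which see \cite{Dries}. We also use the local finiteness of $\mu$ for definable sets, and the existence of definable $C^2$ Whitney stratifications \cite{Loi}.

\section{Main results}

\subsection{General version of the Theorem of Nobile}

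\begin{theorem}\label{thm:main}
Let $2\le d<n$, let $1\le p\le\infty$, and let $\omega$ be a modulus. The following are equivalent:
\begin{enumerate}
\item $(p,\omega)$ is $d$-admissible;
\item every pure $d$-dimensional set $X\subset\R^n$ with $\Ha^{d-1}(\Sigma)=0$ and $\nu\in\M^{\omega,p}$ is a topological manifold.
\end{enumerate}
When they hold, every such $X$ is Reifenberg flat with vanishing constant. It is a $C^1$ submanifold in each of the following cases: $\eta$ is injective; $p=\infty$; $\int_0^1\omega(t)t^{-1-d/p}\,dt<\infty$; $X$ is locally definable.
\end{theorem}

Examples \ref{ex:osgood} and \ref{ex:spheres} will prove $(2)\Rightarrow(1)$. Until then we assume (1) and fix $X$ as in (2). We work near a point $0\in X$, in a ball $U$ in which $X$ is closed and \eqref{eq:H} holds. If $p<\infty$, then $p\ge d$, and after multiplying $\omega$ and $g$ by constants we have
$$\omega(t)\le t^{d/p}\qquad(0\le t\le1).$$

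Given $\delta>0$, a plane is {\bf adapted to $(a,r)$} if it equals $P_b$ for some $b\in\Xr\cap B(a,2r)$ with $\omega(r)g(b)\le\delta$. The {\bf $(a,r,L)$-fibre} over $z\in D_r(L)$ is
$$\{x\in\Xr\cap B(a,2r);\ L(x-a)=z\}.$$

\begin{lemma}\label{lem:transport}
Let $\Lambda\ge100$. There are $\delta>0$ and $r_0\in(0,1/4)$, with $\overline{B(0,4r_0)}\subset U$, such that the following hold whenever $a\in X\cap B(0,r_0)$ and $R=\Lambda r\le r_0$.

{\rm(a)} If $\mu(B(a,2r))\ge4^{-d}V(r)$, there is $b\in\Xr\cap B(a,2r)$ with $\omega(R)g(b)\le\delta$. Thus $P_b$ is adapted to $(a,r)$, and to $(y,R)$ for all $y\in B(a,R)$.

{\rm(b)} Let $L$ be adapted to $(a,r)$ and $N$ to $(a,R)$. Let $A\subset D_r(L)$ be measurable, with $|A|\ge4^{-d}V(r)$. Then there are $z\in A$ and a measurable set $W\subset D_R(N)$, with $|D_R(N)\setminus W|\le V(6r)$, having the following property. For each $w\in W$ there is an injection $x\mapsto x_w$ of the $(a,r,L)$-fibre over $z$ into $\Xr$ such that
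$$
N(x_w-a)=w,\qquad |N^\perp(x_w-a)|\le3r,\qquad\|P_{x_w}-N\|\le\tfrac14,
$$
and, for distinct $x,y$ in this fibre,
\begin{equation}\label{eq:loss}
\Phi(|x_w-y_w|)\ge\Phi(|x-y|)-\frac r{\omega(r)} .
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $p<\infty$. Constants $C$ depend only on $n,d,p,\Lambda$. We choose $\delta$ small in terms of these. We then choose $r_0$ so that $\varepsilon=\|g\|_{L^p(B(0,4r_0))}$ is small in terms of these and of $\delta$.

Under the hypothesis of (a), some $b\in\Xr\cap B(a,2r)$ has $g(b)\le C\varepsilon r^{-d/p}$. So $\omega(R)g(b)\le C\varepsilon\le\delta$, which proves (a). For (b), translate $a$ to the origin and put $B=B(0,3R)$.

\smallskip
{\it Step 1: a projection that passes from $L$ to $N$.}
By \eqref{eq:H}, $\|NL^\perp\|\le\|L-N\|\le C\delta$. Let $\chi$ be a smooth cut-off function equal to $1$ on $B(0,3r)$ and to $0$ outside $B(0,4r)$, with $\|D^j\chi\|\le Cr^{-j}$ for $j\le2$. Define $\pi\colon\R^n\to N$ by
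$$\pi(x)=Nx-\chi(x)NL^\perp x .$$
Then $\pi=NL$ on $B(0,3r)$ and $\pi=N$ outside $B(0,4r)$. Moreover,
$$|\pi(x)-Nx|\le C\delta r,\qquad\|D\pi-N\|\le C\delta,\qquad\|D^2\pi\|\le C\delta/r .$$
Let $O=\{x\in\Xr\cap B;\ \|P_x-N\|<1/4\}$. For $x\in O$, the endomorphism $E_x=D\pi(x)P_x|_N$ of $N$ is within $1/2$ of the identity. Hence $\pi|_O$ is a local diffeomorphism, and the inverse of its differential is $H_x=P_xE_x^{-1}$. For $x,y\in O$ we have
\begin{equation}\label{eq:lift}
\begin{gathered}
\|H_x\|\le2,\qquad\|N^\perp H_x\|\le2\|P_x-N\|,\\
\|H_x-H_y\|\le C\|P_x-P_y\|+C\delta|x-y|/r .
\end{gathered}
\end{equation}

\smallskip
{\it Step 2: good segments.}
Apply the area formula to the sum of $g^p$ over the fibres of $\pi|_{\Xr\cap B}$. This gives a Borel function $G\colon N\to[0,\infty]$ with
$$
R^{d/p}g(x)\le G(\pi(x))\quad(x\in\Xr\cap B),\qquad\int_NG^p\le CR^d\varepsilon^p .
$$
Call $(\zeta,w)\in D_R(N)^2$ {\it good} if the segment $[\zeta,w]$ misses $\pi(\Sigma\cap B)$ and the function $h(t)=G((1-t)\zeta+tw)$ satisfies
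$$h(0)\le\delta,\qquad\|h\|_{L^p(0,1)}\le\delta .$$
The set $\pi(\Sigma\cap B)$ is $\sigma$-compact and $\Ha^{d-1}$-null. So almost every line of any given direction in $N$ misses it, and the first condition holds for almost every pair. For fixed $t$, the integral of $h(t)^p$ over all pairs is at most $CR^{2d}\varepsilon^p$: integrate first in $w$ if $t\ge1/2$, and first in $\zeta$ otherwise. Thus the pairs that are not good have measure at most $C(\varepsilon/\delta)^pR^{2d}$.

It follows that, for $\zeta$ outside a set of measure $C(\varepsilon/\delta)^pr^d$, the points $w$ for which $(\zeta,w)$ is not good have measure at most $V(r)$. Since $|N(A)|\ge|A|/2$, we can choose such a $\zeta$ of the form $Nz$ with $z\in A$. Put
$$W=\{w\in D_R(N);\ |w|>5r\text{ and }(\zeta,w)\text{ is good}\}.$$
Then $|D_R(N)\setminus W|\le V(5r)+V(r)\le V(6r)$.

\smallskip
{\it Step 3: lifting a good segment.}
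Fix $w\in W$ and a point $x$ of the fibre over $z$. Then $\pi(x)=\zeta$ and $\omega(R)g(x)\le h(0)\le\delta$. By \eqref{eq:H}, $\|P_x-N\|\le8\delta$, so $x\in O$. Let $\gamma$ be the maximal lift to $O$ of $t\mapsto(1-t)\zeta+tw$ with $\gamma(0)=x$. It satisfies $\gamma'=H_\gamma(w-\zeta)$, so $|\gamma'|\le4R$, and
\begin{equation}\label{eq:line}
\|P_{\gamma(s)}-P_{\gamma(t)}\|\le4\big(h(s)+h(t)\big)|s-t|^{d/p}\qquad(s\ne t).
\end{equation}
Given $t>0$ in the domain of $\gamma$, choose for each $j\ge0$ a point
$$t_j\in\big((1-2^{-j})t,\,(1-2^{-j-1})t\big)\quad\text{with}\quad h(t_j)\le\delta\,(2^{-j-1}t)^{-1/p}.$$
Sum \eqref{eq:line} along $0,t_0,t_1,\dots$ and use the continuity of $\nu$ on $\Xr$. Since $d\ge2$, we get
\begin{equation}\label{eq:tilt}
\|P_{\gamma(t)}-N\|\le8\delta+C\delta\sum_{j\ge0}2^{-j(d-1)/p}\le C\delta .
\end{equation}
By \eqref{eq:lift}, $|N^\perp\gamma(t)|\le2r+C\delta R\le3r$. Also $|N\gamma(t)|\le R+C\delta r$, so $\gamma$ stays in $B(0,2R)$.

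Being Lipschitz, $\gamma$ has a limit in $X\cap B$ at the end of its domain. This limit is not in $\Sigma$, because the segment is good, and then it is in $O$ by \eqref{eq:tilt}. By maximality, $\gamma$ is defined on $[0,1]$. Put $x_w=\gamma(1)$. Since $|w|>5r$, we have $|x_w|>4r$, and so $Nx_w=\pi(x_w)=w$.

\smallskip
{\it Step 4: two lifts.}
Lifts that start at distinct points never meet, because $\pi|_O$ is a local diffeomorphism. Their distance $u(t)$ is at most $6r+C\delta r\le7r$. By \eqref{eq:H} and \eqref{eq:lift},
$$|u'|\le CR^{1-d/p}h\,\omega(u)+C\delta u .$$
Now $R^{1-d/p}\le R/\omega(R)\le\Lambda r/\omega(r)$ and $u/\omega(u)\le7r/\omega(r)$. Therefore
$$|(\Phi\circ u)'|\le C(h+\delta)\,\frac r{\omega(r)} .$$
Since $\int_0^1h\le\delta$, this gives \eqref{eq:loss} for small $\delta$.

\smallskip
If $p=\infty$, choose $r_0$ with $g\,\omega(r_0)\le\delta$, and call a pair good if its segment misses $\pi(\Sigma\cap B)$. Then (a) and the bound $\|P_{\gamma(t)}-N\|\le C\delta$ are immediate. In Step 4, the factor $R^{1-d/p}h$ is replaced by $Rg\le\delta R/\omega(R)$. The rest is unchanged.
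\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming {\rm(1)}]
Fix $\Lambda\ge100$, and take $\delta$ and $r_0$ from Lemma \ref{lem:transport}. Note that the points $x_w$ in that lemma belong to the $(a,R,N)$-fibre over $w$, and that $|W|\ge4^{-d}V(R)$. So the lemma can be iterated.

\begin{claim}\label{cl:one}
Let $a\in\Xr\cap B(0,r_0)$ and $r\le r_0$. There is a plane $L$ adapted to $(a,r)$ whose $(a,r,L)$-fibres are nonempty over a set of measure at least $4^{-d}V(r)$. In particular,
\begin{equation}\label{eq:ahlfors}
\mu(B(a,2r))\ge4^{-d}V(r).
\end{equation}
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:one}]
Near $a$, the set $X$ is a $C^1$ graph of slope at most $1$ over every plane close to $P_a$. For these planes and for $r$ small, depending on $a$, all fibres are nonempty. Lemma \ref{lem:transport}(a) then provides an adapted plane, which is close to $P_a$ by the continuity of $\nu$. So the claim holds for all small $r$. By (a) and (b), it passes from $r$ to $\Lambda r$ as long as $\Lambda r\le r_0$.
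\end{proof}

\begin{claim}\label{cl:flat}
There is $r_1>0$ with the following property. Let $a\in\Xr\cap B(0,r_0/2)$ and $R=\Lambda r\le r_1$, and let $N=P_b$ with $b$ as in Lemma \ref{lem:transport}(a). Then
\begin{align}
\dist(a+w,X)&\le17r\qquad(w\in D_R(N)),\label{eq:onto}\\
|N^\perp(y-a)|&\le6r\qquad\ \,(y\in X\cap B(a,R)).\label{eq:thin}
\end{align}
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:flat}]
We take $r_1\le r_0/\Lambda$. Claim \ref{cl:one} and Lemma \ref{lem:transport}(b) give a set $W_a\subset D_R(N)$. It meets every disc of radius $7r$ contained in $D_R(N)$, so every point of $D_R(N)$ is within $14r$ of it. This proves \eqref{eq:onto}.

Suppose that \eqref{eq:thin} fails at $y$. We shall bound $R$ from below, independently of $a$ and $y$. By density we may assume $y\in\Xr$. The plane $N$ is also adapted to $(y,R)$, so we obtain a second set $W_y$. Two discs of radius $R$ whose centres are at distance less than $R$ contain a common disc of radius $R/2$. Hence $A_0=W_a\cap(W_y+N(y-a))$ satisfies
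$$|A_0|\ge\big(2^{-d}-2(6/\Lambda)^d\big)V(R)\ge4^{-d}V(R).$$
Over each point of $A_0$, the $(a,R,N)$-fibre contains points $x,x'$ with $|N^\perp(x-a)|\le3r$ and $|N^\perp(x'-y)|\le3r$. They are distinct by the choice of $y$, and $|x-x'|\le2R$.

Put $R_k=\Lambda^kR$, and let $K\ge1$ be the largest integer with $R_K\le r_0$. Start from $L_0=N$ and $A_0$, and apply Lemma \ref{lem:transport} repeatedly at $a$. For $1\le k\le K$ we obtain a plane $L_k$ adapted to $(a,R_k)$ and a set $A_k$ with $|A_k|\ge4^{-d}V(R_k)$. Every $(a,R_k,L_k)$-fibre over $A_k$ contains distinct points $x,x'$ such that $\|P_x-L_k\|\le1/4$ and
$$\Phi(|x-x'|)\ge\Phi(2R)-\sum_{j<k}\frac{R_j}{\omega(R_j)} .$$
Since $t/\omega(t)$ is nondecreasing,
$$\Phi(R_j)-\Phi(R_{j+1})\ge\frac{R_j}{\omega(R_j)}\log\Lambda\ge\frac{2R_j}{\omega(R_j)} .$$
Also $\Phi(R_K)\ge0$ and $\Phi(R)-\Phi(2R)\le R/\omega(R)\le1/\omega(1)$. So the pairs over $A_K$ satisfy
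\begin{equation}\label{eq:close}
\Phi(|x-x'|)\ge\tfrac12\Phi(R)-1/\omega(1).
\end{equation}

Cover $\Sigma\cap\overline{B(0,3r_0)}$ by open balls of radii $\rho_i$ with $\sum V(\rho_i)<4^{-d}V(r_0/\Lambda)$, and let $\Omega$ be their union. Then $Q=(X\cap\overline{B(0,3r_0)})\setminus\Omega$ is a compact subset of $\Xr$. Hence there is $u_*>0$ such that
$$|P_x(x'-x)|>\tfrac12|x'-x|\qquad\text{if }x\in Q,\ x'\in X,\ 0<|x'-x|<u_* .$$
The number $u_*$ does not depend on $a$, $y$ or $R$. As $R_K>r_0/\Lambda$, some point of $A_K$ lies outside $L_K(\Omega-a)$. The pair over it has $x\in Q$ and
$$|P_x(x'-x)|=|(P_x-L_K)(x'-x)|\le\tfrac14|x'-x| .$$
Thus $|x'-x|\ge u_*$, and \eqref{eq:close} gives $\Phi(R)\le2\Phi(u_*)+2/\omega(1)$. Since $\omega$ is Osgood, this is impossible if $r_1$ is small enough.
\end{proof}

By density and the compactness of the Grassmannian, planes satisfying \eqref{eq:onto} and \eqref{eq:thin} also exist for $a\in\Sigma\cap B(0,r_0/2)$. The point $0$ and the number $\Lambda$ were arbitrary. Hence $X$ is Reifenberg flat with vanishing constant, and so it is a topological manifold. The next two claims give the assertions on $C^1$ smoothness.

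\begin{claim}\label{cl:c1}
If $\eta$ is injective, then $X$ is a $C^1$ submanifold.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:c1}]
Since $\eta$ is proper and onto, $x\mapsto P_x$ extends continuously to $X$. Let $a\ne y$ tend to $0$ in $\Xr$, and apply \eqref{eq:thin} with $R=2|y-a|$. The planes $N$ tend to $P_0$, and $\Lambda$ is arbitrary. Therefore
\begin{equation}\label{eq:secant}
|P_0^\perp(y-a)|=o(|y-a|)\qquad(a,y\to0),
\end{equation}
and by density this holds for $a,y\in X$. So $P_0$ is injective on $X$ near $0$. By invariance of domain, $X$ is there the graph of a continuous mapping $f$ on an open subset of $P_0$. The analogue of \eqref{eq:secant} at a nearby point $x$ says that $f$ is differentiable at $P_0x$, and that the graph of its derivative is $P_x$. Hence $f$ is $C^1$.
\end{proof}

\begin{claim}\label{cl:inj}
The mapping $\eta$ is injective in the other three cases of the statement.
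\end{claim}

\begin{proof}[Proof of Claim \ref{cl:inj}]
This is clear for $p=\infty$, so let $p<\infty$ and $0\in\Sigma$. For small $\rho$ and $x\in\Xr\cap B(0,\rho)$, put $\rho_j=2^{-j}\rho$ and
$$S(x,\rho)=\sum_{j\ge0}\omega(\rho_j)\rho_j^{-d/p}\,\|g\|_{L^p(B(x,\rho_j))} .$$
By \eqref{eq:ahlfors} there are $b_j\in\Xr\cap B(x,\rho_j)$ with $g(b_j)\le C\rho_j^{-d/p}\|g\|_{L^p(B(x,\rho_j))}$. Apply \eqref{eq:H} along this sequence, along the corresponding sequence for $y$, and to their two first terms. We obtain
$$\|P_x-P_y\|\le C\big(S(x,\rho)+S(y,\rho)\big)\qquad(x,y\in\Xr\cap B(0,\rho)).$$
If $\int_0^1\omega(t)t^{-1-d/p}dt<\infty$, the right side tends to $0$ uniformly with $\rho$. So $\eta^{-1}(0)$ is a point.

Now let $X$ be locally definable. By curve selection, any two planes in $\eta^{-1}(0)$ are the limits of $\nu$ along arcs $x(t),y(t)\in\Xr$ with $|x(t)|=|y(t)|=t$. A point $q$ lies in $B(x(t),\rho_j)$ only if $\big|t-|q|\big|<\rho_j$. By Fubini's theorem,
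$$\frac1\rho\int_0^\rho\|g\|^p_{L^p(B(x(t),\rho_j))}\,dt\le2^{1-j}\|g\|^p_{L^p(B(0,2\rho))},$$
and likewise for $y(t)$. H\"older's inequality and $\omega(\rho_j)\le\rho_j^{d/p}$ now give
$$\frac1\rho\int_0^\rho\|P_{x(t)}-P_{y(t)}\|\,dt\le C\|g\|_{L^p(B(0,2\rho))}\sum_{j\ge0}2^{-j/p}.$$
The right side tends to $0$ with $\rho$, so the two planes are equal.
\end{proof}

This proves everything except $(2)\Rightarrow(1)$.
\end{proof}

The next two examples prove that implication. Both lie in $\R^{d+1}$ and have $\Sigma=\{0\}$.

\begin{example}\label{ex:osgood}\rm
Suppose that $\omega$ is not Osgood. The inverse $u$ of $s\mapsto\int_0^sdt/\omega(t)$ satisfies $u'=\omega(u)$ and vanishes only at $0$. Choose $c>0$ with $u'\le1$ on $[0,c]$, and put
$$f(z)=u(|z|),\qquad X=\{(z,\pm f(z));\ z\in\R^d,\ |z|<c\}.$$
We have $|\nabla f(z)|=\omega(f(z))\le\omega(|z|)$. For $0<|z'|\le|z|$, it follows that
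\begin{align*}
|\nabla f(z)-\nabla f(z')|&\le\omega(|z-z'|)+2\omega(|z|)\frac{|z-z'|}{|z|}\le5\omega(|z-z'|),\\
|\nabla f(z)+\nabla f(z')|&\le2\omega\big(f(z)+f(z')\big).
\end{align*}
These estimates give \eqref{eq:H} with constant $g$, for points on the same sheet and on opposite sheets respectively. So $\nu\in\M^{\omega,p}$ for every $p$. Moreover, $C_3=C_4$ everywhere. But $X$ consists of two discs joined at one point, and is not a topological manifold.
\end{example}

\begin{example}\label{ex:spheres}\rm
Suppose that $\omega(t)t^{-d/p}$ is unbounded near $0$. Choose $r_k>0$ with $r_{k+1}\le r_k/4$ and $\omega(r_k)\ge2^kr_k^{d/p}$. Let $S_k$ be the sphere with centre $3r_ke_1$ and radius $r_k$. Put $X=\{0\}\cup\bigcup_kS_k$, and let $g=C/\omega(r_k)$ on $S_k$. Then $g\in L^p(\mu)$. For $x,y\in S_k$,
$$\|P_x-P_y\|\le2|x-y|/r_k\le4\omega(|x-y|)/\omega(r_k).$$
For $x\in S_k$ and $y\in S_l$ with $l>k$, we have $|x-y|\ge r_k$ and $\|P_x-P_y\|\le1$. So \eqref{eq:H} holds with $C=2$. But $X$ is not locally connected at $0$.
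\end{example}

A closed $d$-dimensional half-plane shows that $\Ha^{d-1}(\Sigma)=0$ cannot be relaxed to local finiteness of this measure. Nor can we ask for $C^1$ smoothness in (2).

\begin{example}[cf.\ \cite{Toro}]\label{ex:toro}\rm
Let $d\ge2$ and $f(z)=z_1\sin\log\log(1/|z|)$ near $0\in\R^d$. This function is Lipschitz, and $\|D^2f(z)\|\le C/(|z|\log(1/|z|))$, so $f\in W^{2,d}$. By Haj\l asz's theorem, its graph has $\nu\in\M^{1,d}$. The tangent planes have no limit at $0$ along the $z_2$-axis.
\end{example}

\subsection{Definable version of the Theorem of Nobile}

\begin{theorem}\label{thm:definable}
Let $X$ be pure $d$-dimensional, locally definable and without boundary. If $\nu\in\M^{\omega,p}$ for a $d$-admissible pair $(p,\omega)$, then $X$ is a $C^1$ submanifold.
\end{theorem}

\begin{proof}
It suffices to show that $\dim\Sigma<d-1$. For $d=1$ this means $\Sigma=\emptyset$, and for $d\ge2$ Theorem \ref{thm:main} applies. So suppose that $\dim\Sigma=d-1$.

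We first recall why $X$ is a union of $C^1$ half-sheets near a generic point of $\Sigma$; for subanalytic sets this is due to Paw\l ucki \cite{Pawlucki}. Take locally a definable $C^2$ Whitney stratification compatible with $\Sigma$, and work near a point of a $(d-1)$-dimensional stratum in $\Sigma$. After a definable $C^2$ change of coordinates, $\Sigma=\R^{d-1}\times\{0\}$ there. This change preserves \eqref{eq:H}, with $C(g+1)$ in place of $g$.

Write points as $(s,v)$ with $s\in\R^{d-1}$. By Whitney's conditions, the distance between $P_{(s,v)}$ and $\R^{d-1}\oplus\R v$ tends to $0$ as $v\to0$, locally uniformly in $s$. So $(s,v)\mapsto(s,|v|)$, restricted to $\Xr$, is a proper local diffeomorphism over $I\times(0,\varepsilon)$, for a small ball $I$ and small $\varepsilon$. It is thus a trivial covering. It has $m\ge1$ sheets $(s,f_i(s,t))$, where $f_i$ is definable and $C^1$, $|f_i|=t$, and
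$$\partial_sf_i\to0,\qquad\partial_tf_i-f_i/t\to0\qquad(t\to0),$$
locally uniformly in $s$. The frontier of the graph of $f_i/t$ has dimension less than $d$. Hence, for generic $s$, the set of limit values of $f_i/t$ at $(s,0)$ is finite. Being connected, it is a single unit vector $v_i(s)$. After shrinking $I$, each $f_i$ is therefore $C^1$ up to $t=0$, with $\partial_tf_i(s,0)=v_i(s)$.

By Fubini's theorem, for almost every $s$ all the functions $g_i(t)=g(s,f_i(s,t))$ are integrable near $0$. Fix such an $s$, and let $i\ne j$.

If $v_i(s)\ne\pm v_j(s)$, the two sheets have different limit planes. Then \eqref{eq:H} gives $g_i(t)+g_j(t)\ge c/\omega(2t)$ for small $t$, with $c>0$. This contradicts Osgood's condition.

If $v_i(s)=v_j(s)=v$, reparametrise the two arcs $t\mapsto(s,f_i(s,t))$ and $t\mapsto(s,f_j(s,t))$ by the coordinate along $v$. They become lifts of the same segment under the orthogonal projection to $\R^{d-1}\oplus\R v$. The velocity of such a lift is a Lipschitz function of the tangent plane. So the distance $u>0$ between them satisfies $|u'|\le h\,\omega(u)$ with $h$ integrable. As $u$ tends to $0$, this contradicts Osgood's lemma.

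Thus $v_i=-v_j$ whenever $i\ne j$, almost everywhere on $I$ and hence everywhere. It follows that $m\le2$. If $m=1$, then $X$ has a boundary point. If $m=2$, the two sheets join to form a $C^1$ submanifold, although $I\times\{0\}\subset\Sigma$. Both are contradictions.
\end{proof}

Example \ref{ex:spheres} is not definable, and we do not claim that the growth condition on $\omega$ is necessary within the definable class. For $\omega(t)=t$, however, the exponent is optimal even for algebraic sets (Example \ref{ex:cone}). For $p=\infty$ we can also say what happens with no assumption on the boundary.

\begin{proposition}
Let $X$ be pure $d$-dimensional and locally definable. Suppose that $\eta$ is a homeomorphism with $C^{0,\omega}$ inverse, where $\omega$ is Osgood. Then $X$ is locally contained in a $d$-dimensional $C^1$ submanifold.
\end{proposition}

\begin{proof}
Suppose that \eqref{eq:secant} fails at $0\in X$. By curve selection there are definable arcs $x(t)\ne y(t)$ in $\Xr$, tending to $0$, such that $w=x-y$ has a limit direction $v\notin P_0$. Parametrise them so that $|(x(t),y(t))|=t$. By monotonicity and l'H\^opital's rule, $y'$ is bounded and $w'/|w'|\to v$. Hence, for some $c>0$ and small $t$,
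$$c|w'|\le|P_x^\perp w'|=|(P_x-P_y)y'|\le C\omega(|w|).$$
This contradicts Osgood's lemma. So \eqref{eq:secant} holds at every point of $X$. Locally, $X$ is then the graph of a mapping on a compact subset of $P_0$, and the planes $P_x$ make this mapping a $C^1$ Whitney field. Whitney's extension theorem finishes the proof.
\end{proof}

\subsection{Complex and real versions of the Theorem of Nobile}

\begin{theorem}\label{thm:complex}
A complex analytic set of pure complex dimension $m$ is smooth if and only if $\nu\in\M^{1,2m}$.
\end{theorem}

\begin{proof}
Necessity is clear. Conversely, $d=2m$ and $\dim_\R\Sigma\le d-2$, so $X$ is a $C^1$ submanifold by Theorem \ref{thm:main}. A complex analytic set that is a $C^1$ submanifold is smooth \cite[pp.~13--14]{Milnor}.
\end{proof}

\begin{theorem}\label{thm:real}
Let $X$ be a pure $d$-dimensional real analytic set, and let $p\ge d$, $p>1$. Then $X$ is a $C^1$ submanifold of class $W^{2,p}$ if and only if $\nu\in\M^{1,p}$.
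\end{theorem}

\begin{proof}
By Sullivan's theorem \cite{Sullivan}, the link of a real analytic set at any point has even Euler characteristic. The link at a boundary point would be a disc, so $X$ has no boundary. If $\nu\in\M^{1,p}$, then $X$ is $C^1$ by Theorem \ref{thm:definable}. For $C^1$ submanifolds the equivalence is Haj\l asz's theorem.
\end{proof}

\begin{example}\label{ex:cone}\rm
Let $X$ be the real cone $x_1^2+\dots+x_d^2=x_{d+1}^2$, with $d\ge2$, or the complex cone $z_0^2+\dots+z_m^2=0$, with $d=2m$. The Gauss mapping is constant on rays and Lipschitz on the link. So \eqref{eq:H} holds with $\omega(t)=t$ and $g(x)=C/|x|$. Thus $\nu\in\M^{1,p}$ for every $p<d$, although $X$ is singular.
\end{example}

\subsection{Tangent cone version of the Theorem of Nobile}

Finally, we remove o-minimality from the $C^{k+1,1}$ and log-Lipschitz characterisations in \cite[Theorems 3.1 and 3.5]{Sampaio}. No bound on the size of $\Sigma$ is assumed here.

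\begin{theorem}\label{thm:cones}
Let $X$ be any pure $d$-dimensional set, let $k\ge0$ be an integer, and let $\omega$ be a modulus, Osgood if $k=0$. Then $X$ is a $C^{k+1,\omega}$ submanifold if and only if $C_3(X,x)=C_4(X,x)$ for all $x\in X$ and $\eta$ is a homeomorphism with $C^{k,\omega}$ inverse. For $k=0$, this fails for every modulus that is not Osgood.
\end{theorem}

\begin{proof}
Necessity is clear. The last assertion is Example \ref{ex:osgood}, which is valid for all $d\ge1$.

For sufficiency, note that $C_3(X,x)$ is a plane $P_x$ at every point. Locally $x\mapsto P_x$ has an Osgood modulus $\omega_0$; if $k\ge1$ we take $\omega_0(t)=t$. Work near $0\in X$, and let $H_x\colon P_0\to P_x$ be the inverse of the projection to $P_0$. Choose $\rho>0$ so that $Q=X\cap\overline{B(0,3\rho)}$ is compact and
$$\|H_x\|\le2,\qquad\|H_x-H_y\|\le C\omega_0(|x-y|)\qquad(x,y\in Q).$$
Since $C_3(X,0)=P_0$, we may also assume that $Q\cap\ker P_0=\{0\}$.

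Nagumo's theorem \cite{Nagumo} states that a continuous vector field on a locally closed set $X$, with values in the cones $C_3(X,x)$, has a local forward trajectory in $X$ from every point. Let $x\in X\cap B(0,\rho)$ and $e\in D_\rho(P_0)$. By this theorem and the compactness of $Q$, the equation $\gamma'=H_\gamma e$ has a solution $\gamma\colon[0,1]\to Q$ with $\gamma(0)=x$. It satisfies $P_0\gamma(t)=P_0x+te$.

Taking $x=0$, we find over each $e\in D_{\rho/2}(P_0)$ a point of $X$ of norm at most $2|e|$. Next, suppose that $x,y\in X\cap B(0,\rho)$ have the same projection $z$, and take $e=-z$. The trajectories from $x$ and $y$ both end at $0$. Their distance $u$ satisfies $|u'|\le C\omega_0(u)$ while it is positive, so $x=y$ by Osgood's lemma.

Thus $X$ is, near $0$, the graph of a mapping $f$ on a neighbourhood of $0$ in $P_0$. This mapping is continuous, because its graph over a small closed disc is compact. The equality $C_3(X,x)=P_x$ shows that $f$ is differentiable, with $Df(z)=\Psi(z,f(z))$ for a $C^{k,\omega}$ mapping $\Psi$. We conclude by a bootstrap, as in \cite{Sampaio}. The identity gives $f\in C^1,\dots,C^{k+1}$ successively, and then $Df\in C^{k,\omega}$.
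\end{proof}

\end{document}
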